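\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Cosmic dimensions from Erd\H{o}s space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction, in ZFC, of a cosmic space with $\dim=1$ and
$\ind=\Ind=2$.
\end{abstract}
\maketitle

\section*{Introduction}

For separable metrizable spaces it makes no difference whether dimension is
measured by $\dim$, $\ind$ or $\Ind$. Arkhangel$'$ski\u{\i}~\cite{Ark} asked
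whether the same is true of their regular continuous images. These are called
\emph{cosmic} spaces, and they are precisely the regular spaces with a
countable network~\cite{Mic}. Cosmic spaces are Lindel\"of and perfectly
normal, so they satisfy $\ind=\Ind$ by a theorem of Vedenisoff
(\cite{Ved}, see also \cite[Section~2.4]{Eng}). Only the equality $\dim=\ind$
is therefore at issue.

Examples with $\dim=1$ and $\ind\ge2$ were given by Delistathis and
Watson~\cite{DW} under the Continuum Hypothesis, and by Dow and Hart~\cite{DH}
under Martin's Axiom for $\sigma$-centered partial orders.
Charalambous~\cite{Cha} then constructed in ZFC an example with $\dim=1$ and
$\ind=\Ind=2$. His space is also a countable union of metrizable subspaces, a
property that we do not claim for ours. Our aim is a short proof of the
following.

\begin{theorem}
There is, in ZFC, a cosmic space with $\dim=1$ and $\ind=\Ind=2$.
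\end{theorem}

From \cite{DW} and~\cite{DH} we take the idea of refining a one-dimensional
metrizable topology by means of discontinuous functions, so as to raise the
dimension of boundaries. We also follow~\cite{DH} in extending such a function
from a closed set so that it is continuous off that set, and in bounding the
covering dimension by the sum theorem and Nagami's theorem.

Most of the work in~\cite{DH} goes into a recursion of length~$\mathfrak c$.
It builds Cantor sets inside the boundaries, puts the graph topology of
Kuratowski's function on each of them, and ensures that these refinements
neither interfere with each other nor destroy the countable network. We need
none of this, because all our refinements stay below one separable metrizable
topology that is fixed in advance: the usual topology of the product of
Erd\H{o}s space and the unit interval. The countable network is then
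automatic. So is non-interference, for once a set carries this largest
topology no further refinement can change it. The refinements themselves are
given by a single formula. (The comparison is made with~\cite{DH} because we
have not been able to consult the full text of~\cite{Cha}.)

Section~\ref{sec.erdos} introduces the smallest and the largest of our
topologies, and Section~\ref{sec.one} shows how to pass from one to the other
on a given closed set. The example is defined in Section~\ref{sec.top} and its
dimensions are computed in Section~\ref{sec.dim}.

We use the monotonicity of $\ind$ for subspaces of regular spaces, and the
following classical facts about \emph{separable metrizable} spaces, all of
which are in \cite[Chapter~1]{Eng}.
\begin{itemize}
\item The \emph{coincidence theorem}: $\dim=\ind=\Ind$.
\item The \emph{sum theorem}: a countable union of closed subspaces of
      dimension at most~$1$ has dimension at most~$1$.
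\item \emph{Nagami's theorem} (\cite{Nag}, \cite[Theorem~1.13.4]{Eng}): the
      limit of an inverse sequence of spaces of dimension at most~$1$ has
      dimension at most~$1$.
\end{itemize}

\section{Erd\H{o}s space}\label{sec.erdos}

Erd\H{o}s space~$E$ is the subspace of the Hilbert space~$\ell^2$ that consists
of the points $x=(x_1,x_2,\dots)$ all of whose coordinates are rational.
We write $\0$ for its origin and $\I$ for $[0,1]$. The underlying set of our
example is
\[
X=E\times\I .
\]

\subsection{Two topologies}

Let $\tau_h$ be the product topology on~$X$, where $E$ has the Hilbert space
metric. Let $\tau_c$ be the topology that $X$ inherits from $\Q^\N\times\I$,
that of coordinatewise convergence. Both are separable and metrizable, and
$\tau_c\subseteq\tau_h$. Since $\Q^\N$ is zero-dimensional we have
$\dim(X,\tau_c)\le1$.

For a topology $\sigma$ on~$X$ and a function $g:X\to\R$ we let $\sigma[g]$ be
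the smallest topology that contains~$\sigma$ and makes $g$ continuous. This is
the topology of the graph of~$g$ in $(X,\sigma)\times\R$, so it is separable
and metrizable if $\sigma$~is.

Define $N:X\to\R$ by $N(x,t)=\norm{x}^2$. The next proposition is the standard
description of Erd\H{o}s space as the graph of its norm; see, for
example,~\cite{DvM}.

\begin{proposition}\label{prop.norm}
$\tau_h=\tau_c[N]$. Hence, if $\tau_c\subseteq\sigma\subseteq\tau_h$, then
$\sigma$ and $\tau_h$ agree on every set on which $N$ is $\sigma$-continuous.
\end{proposition}

\begin{proof}
Clearly $\tau_c[N]\subseteq\tau_h$. Both topologies are metrizable, so for the
converse it suffices to consider sequences. If $x^k\to x$ coordinatewise and
$\norm{x^k}\to\norm{x}$, then the sequence is bounded, so
$\langle x^k,x\rangle\to\norm{x}^2$. Therefore
$\norm{x^k-x}^2=\norm{x^k}^2-2\langle x^k,x\rangle+\norm{x}^2\to0$.
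\end{proof}

\begin{proposition}\label{prop.graph}
Let $\sigma$ be a regular topology with
$\tau_c\subseteq\sigma\subseteq\tau_h$, and let $L\subseteq X$.
If $\ind(L,\sigma)\le0$ then $\ind(L,\tau_h)\le1$.
\end{proposition}

\begin{proof}
As $\tau_h=\sigma[N]$, the sets $\{z\in C:a<N(z)<b\}$, with $C$ clopen
in $(L,\sigma)$ and $a<b$, form a base for $(L,\tau_h)$. The boundary of such a
set lies in the topological sum of $L\cap N^{-1}(a)$ and $L\cap N^{-1}(b)$.
On each summand $N$ is constant, so $\tau_h$ agrees with~$\sigma$ there and
$\ind\le0$.
\end{proof}

\subsection{Boundaries in the larger topology}

In this subsection $X$ carries the topology~$\tau_h$. We begin with the
argument of Erd\H{o}s~\cite{Erd}.

\begin{proposition}\label{prop.erdos}
No bounded clopen subset of~$E$ contains~$\0$.
\end{proposition}

\begin{proof}
Suppose $G$ is such a set and put $y^0=\0$. Given $y^{n-1}\in G$, increase its
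$n$-th coordinate in steps of~$1/n$, and let $y^n$ be the last point reached
before we first leave~$G$. Then $y^n=(q_1,\dots,q_n,0,0,\dots)$, for one
sequence $q$ of rationals, and $y^n$ is within $1/n$ of $E\setminus G$. Since
$G$ is bounded, $q\in E$ and $y^n\to q$. Thus $q$ is a boundary point of~$G$,
a contradiction.
\end{proof}

It is well known that a factor~$\I$ raises the covering dimension by
one~\cite{Mor}. We prove the form of this fact that we need.

\begin{proposition}\label{prop.boundary}
If $O$ is open and $(\0,0)\in O\subseteq E\times[0,\frac12)$, then
$\ind\Fr O\ge1$.
\end{proposition}

\begin{proof}
Suppose that $L=\Fr O$ satisfies $\ind L\le0$. Choose $r>0$ such that
$(x,0)\in O$ whenever $\norm{x}\le r$, and consider the disjoint closed sets
$A=\{\0\}\times\I$ and $B=\{(x,t):\norm{x}\ge r\}$. Since $\Ind L\le0$ we can
split $L$ into disjoint closed sets $L_A\supseteq L\cap A$ and
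$L_B\supseteq L\cap B$. Take a continuous $v:X\to\R$ that equals $1$ on
$A\cup L_A$ and $-1$ on $B\cup L_B$. With $d$ a compatible metric, put
$u(z)=d(z,X\setminus O)-d(z,\cl O)$. Then $u$ is positive on~$O$, zero on~$L$
and negative elsewhere. So the continuous complex-valued function $w=u+iv$ has
no zeros.

For $x\in E$ let $\theta(x)$ be the total change of the argument along the path
$t\mapsto w(x,t)$, $0\le t\le1$. The function $\theta$ is continuous: because
$\I$ is compact, $w(x',t)/w(x,t)\to1$ uniformly in~$t$ as $x'\to x$.

If $\norm{x}\le r$ then $u(x,0)>0>u(x,1)$. The path thus starts in the open
right half-plane and ends in the open left half-plane, and so $\theta(x)\ne0$.
For $x=\0$ it stays in the upper half-plane, which gives $\theta(\0)>0$. For
$\norm{x}=r$ it stays in the lower half-plane, which gives $\theta(x)<0$.
It follows that
\[
\{x:\norm{x}<r,\ \theta(x)>0\}=\{x:\norm{x}\le r,\ \theta(x)\ge0\}
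\]
is a bounded clopen subset of~$E$ that contains~$\0$. This contradicts
Proposition~\ref{prop.erdos}.
\end{proof}

\section{Refining on one closed set}\label{sec.one}

Let $\calS$ be the family of all separable metrizable topologies $\sigma$
on~$X$ with $\tau_c\subseteq\sigma\subseteq\tau_h$.

\begin{proposition}\label{prop.one}
Let $\sigma\in\calS$ and let $L$ be $\sigma$-closed. There is
$\sigma'\in\calS$, containing~$\sigma$, that agrees with $\tau_h$ on~$L$ and
with $\sigma$ on $X\setminus L$.
\end{proposition}

\begin{proof}
Take a $\sigma$-continuous $\rho:X\to\I$ with $\rho^{-1}(0)=L$, and define
\[
g(x,t)=\sum_{n=1}^\infty\max\{0,\,1-n\rho(x,t)\}\cdot x_n^2 .
\]
The partial sums $g_m$ of this series are $\sigma$-continuous. We make three
observations.
\begin{enumerate}
\item $g=N$ on~$L$.
\item $g$ is $\sigma$-continuous on $X\setminus L$, because $g=g_m$ on the
      $\sigma$-open set where $\rho>1/m$.
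\item $g$ is $\tau_h$-continuous. Indeed, $0\le g-g_m\le R_m$, where
      $R_m(x,t)=\sum_{n>m}x_n^2$ is $\tau_h$-continuous. Given $z\in X$ and
      $\varepsilon>0$, choose $m$ with $R_m(z)<\varepsilon$. Then $g$ is within
      $\varepsilon$ of the continuous function~$g_m$ on a
      $\tau_h$-neighbourhood of~$z$.
\end{enumerate}
Let $\sigma'=\sigma[g]$. It belongs to~$\calS$ by~(3), it agrees with~$\sigma$
on $X\setminus L$ by~(2), and it agrees with~$\tau_h$ on~$L$ by~(1) and
Proposition~\ref{prop.norm}.
\end{proof}

\section{The topology}\label{sec.top}

The \emph{join} of a family of topologies, denoted by~$\vee$, is the topology
generated by their union. The family $\calS$ is closed under countable joins,
since the join of the topologies~$\sigma_n$ is the topology of the diagonal in
$\prod_n(X,\sigma_n)$.

Call $\sigma\in\calS$ \emph{harmless} if
\[
\dim(X,\sigma\vee\pi)\le1
\quad\text{for every $\pi\in\calS$ with $\dim(X,\pi)\le1$.}
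\]
Trivially $\tau_c$ is harmless. Taking $\pi=\tau_c$ we see that
$\dim(X,\sigma)\le1$ for every harmless~$\sigma$. We define
\[
\tau=\bigcup\{\sigma:\sigma\text{ is harmless}\},
\]
so that $\tau_c\subseteq\tau\subseteq\tau_h$. Our example is $(X,\tau)$.

\begin{proposition}\label{prop.join}
The join of countably many harmless topologies is harmless.
\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2,\dots$ be harmless and let $\pi\in\calS$ have dimension
at most~$1$. By induction so does each
$\pi_n=\pi\vee\sigma_1\vee\dots\vee\sigma_n$. The join of the~$\pi_n$ is the
topology of the inverse limit of the spaces $(X,\pi_n)$, with identity bonding
maps. Now apply Nagami's theorem.
\end{proof}

\begin{proposition}\label{prop.cosmic}
$\tau$ is a topology and $(X,\tau)$ is cosmic.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop.join} every countable subfamily of~$\tau$ lies in one
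harmless topology. Hence $\tau$ is closed under finite intersections and
countable unions. As $\tau_h$ is second-countable, every union of members
of~$\tau$ equals a countable subunion. So $\tau$ is a topology. It is
Hausdorff because it contains~$\tau_c$, and regular because it is generated by
regular topologies. Finally, $(X,\tau)$ is a continuous image of the separable
metrizable space $(X,\tau_h)$.
\end{proof}

\begin{proposition}\label{prop.agree}
If $L$ is $\tau$-closed and $\ind(L,\tau_h)\le1$, then $\tau$ and $\tau_h$
agree on~$L$.
\end{proposition}

\begin{proof}
The set $L$ is closed in some harmless~$\sigma$. Take $\sigma'$ as in
Proposition~\ref{prop.one}. It suffices to show that $\sigma'$ is harmless, for
then $\sigma'\subseteq\tau\subseteq\tau_h$, and $\sigma'$ and $\tau_h$ agree
on~$L$.

Let $\pi\in\calS$ with $\dim(X,\pi)\le1$, and give $X$ the topology
$\sigma'\vee\pi$. On the closed set~$L$ this topology agrees with~$\tau_h$, so
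$L$ is at most one-dimensional. On the open set $X\setminus L$ it agrees with
$\sigma\vee\pi$, so this set is at most one-dimensional too. Since
$X\setminus L$ is an $F_\sigma$-set, the sum theorem gives
$\dim(X,\sigma'\vee\pi)\le1$.
\end{proof}

\section{The dimensions}\label{sec.dim}

We finish the proof of the theorem by computing the dimensions of the cosmic
space $(X,\tau)$.

\subsection*{The covering dimension}

By Proposition~\ref{prop.join}, a finite $\tau$-open cover of~$X$ lies in a
single harmless topology~$\sigma$. Since $\dim(X,\sigma)\le1$, it has a finite
$\sigma$-open refinement in which no point is covered more than twice, and this
refinement is $\tau$-open. So $\dim(X,\tau)\le1$. Equality holds because the
closed subspace $\{\0\}\times\I$ has its usual topology.

\subsection*{The inductive dimensions}

Suppose that $\ind(X,\tau)\le1$. Then there is $O\in\tau$, with
$(\0,0)\in O\subseteq E\times[0,\frac12)$, whose $\tau$-boundary~$L$ satisfies
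$\ind(L,\tau)\le0$. Proposition~\ref{prop.graph} gives $\ind(L,\tau_h)\le1$.
By Proposition~\ref{prop.agree} the topologies $\tau$ and $\tau_h$ agree
on~$L$, so that in fact $\ind(L,\tau_h)\le0$. But $O$ is $\tau_h$-open and its
$\tau_h$-boundary is contained in~$L$. This contradicts
Proposition~\ref{prop.boundary}. Hence $\ind(X,\tau)\ge2$.

For the reverse inequality let $z\in U\in\tau$, and choose a harmless~$\sigma$
with $U\in\sigma$. There is $O\in\sigma$, with $z\in O\subseteq U$, whose
$\sigma$-boundary~$L$ satisfies $\ind(L,\sigma)\le0$.
Propositions~\ref{prop.graph} and~\ref{prop.agree} give
$\ind(L,\tau)=\ind(L,\tau_h)\le1$, and $L$ contains the $\tau$-boundary of~$O$.
Thus $\ind(X,\tau)=2$, and by Vedenisoff's theorem $\Ind(X,\tau)=2$ as
well.\qed

\end{document}
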